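# A stable perfectly matched layer for arbitrary anisotropic elastic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical perfectly matched layers are exponentially unstable in many anisotropic solids. We prove that a radial, frequency-shifted layer satisfying one explicit slope condition is stable and convergent in the time domain for every elasticity tensor, in two and three dimensions. In a homogeneous or nontrapping medium, the truncated system decays exponentially and the error tends to zero on the whole time axis. With an arbitrary rough scatterer, stability and convergence hold for times exponentially long in the width of the layer. With a viscosity that may be exponentially small, all sufficiently fine finite element discretizations are exponentially stable.

## 1. Introduction

A perfectly matched layer (PML) absorbs outgoing waves by a complex change of coordinates [3]. Bécache, Fauqueux and Joly [1] proved that the Cartesian PML is unstable if the medium carries waves whose phase and group velocities have normal components of opposite sign. Many anisotropic solids do. To my knowledge, it has remained open whether every anisotropic elastic medium admits a stable and convergent PML.

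**Previous results.**

- Stability results for Cartesian elastic PMLs require the geometric condition of [1]; see the review [9].
- When that condition fails, a frequency shift can stabilize the frequencies resolved by a given grid [8]. Multiaxial layers [16] give up perfect matching.
- Time-domain convergence theorems are available for acoustic waves [2, 5, 7]. Frequency-explicit truncation estimates are known for the Helmholtz equation [10].
- The scalar anisotropic equation can be treated by a special change of variables [6], which does not extend to general elasticity.
- The closest work is that of Halla, Kachanovska and Wess [13], building on [12]. They analyze the two-dimensional *scalar* equation with a radial layer of *infinite* width. They show that the usual scaling has essential spectrum in the unstable half-plane, and propose a large frequency shift [15] as a remedy. Their stated aim is a method that could extend to problems such as anisotropic elasticity.

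**What is new.** We use a layer of the type proposed in [13]. We prove stability and convergence for systems with arbitrary anisotropy, for the truncated layer, with variable damping and with scatterers. The stability estimates allow arbitrary data inside the layer. Nothing is assumed about convexity or multiplicity of the slowness surface.

**Method.** The starting point is Halla's analysis of scalar resonances [11]. A multiplication operator $T$ makes the scaled form coercive up to a compact term. Truncation is then a Galerkin approximation by $T$-invariant subspaces, and finite element spaces are almost $T$-invariant. Time-domain stability needs, in addition, estimates on a whole half-plane. We obtain them from a contour deformation as in [18], a conjugation by an escape function in the spirit of [14], and a low-frequency compactness argument.

## 2. Setting and results

### The medium

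Let $d\in\{2,3\}$, $r=|x|$ and $B_b=\{r<b\}$. Let $\Omega=\mathbb R^d\setminus\overline O$ be connected, where $O$ is a Lipschitz open set with $\overline O\subset B_{R_0}$. Let $\Gamma\subset\partial\Omega$ be relatively open. Both $O$ and $\Gamma$ may be empty. Put $V=\{u\in H^1(\Omega;\mathbb C^N):u|_\Gamma=0\}$. We consider

$$\rho\,\partial_t^2u-\operatorname{div}\mathsf C\nabla u=f,$$

with the natural boundary condition on $\partial\Omega\setminus\Gamma$.

The coefficients are real, bounded and measurable. The density $\rho$ has a positive lower bound, and $\mathsf C(x)$ is a symmetric map on $N\times d$ matrices. For $r\ge R_0$ we have $\rho=1$ and $\mathsf C=\mathsf C_0$, a constant. Write $G:H=\sum G_{ij}H_{ij}$, and let $\|\cdot\|$ be the $L^2$ norm. We assume

$$\int_\Omega \mathsf C\nabla u:\nabla\bar u\ge c\|\nabla u\|^2\qquad(u\in V).\tag{1}$$

Every uniformly positive elasticity tensor satisfies (1). Indeed, subtract a rigid motion on $\Omega\cap B_{R_0}$, extend across $O$ using Korn's second inequality, add the rigid motion back, and apply Korn's first inequality in $\mathbb R^d$.

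Let $A(\xi)$ be the symbol of $\mathcal L=-\operatorname{div}\mathsf C_0\nabla$. Choose $0<c_-\le c_+$ with $A(\xi)\ge c_-|\xi|^2$ and $|\mathsf C_0G|\le c_+|G|$. The medium is *homogeneous* if $O=\emptyset$, $\rho\equiv1$ and $\mathsf C\equiv\mathsf C_0$.

Fix $R>R_0$. Set $\|u\|_s^2=\|\nabla u\|^2+|s|^2\|u\|^2$, and write $\|u\|_{s,U}$ for this norm on $\Omega\cap U$. For $\operatorname{Re}p>0$ let $\mathcal R(p)=(p^2\rho-\operatorname{div}\mathsf C\nabla)^{-1}$ and

$$M(p)=\sup\{\|\mathcal R(p)f\|_{p,B_R}: f\in L^2(\Omega\cap B_R),\ \|f\|=1\}.$$

Testing with $pu$ gives $M(p)\le C/\operatorname{Re}p$. We call the medium *nontrapping* if $M$ is bounded on $\{\operatorname{Re}p>0,\ |p|\ge\delta\}$ for every $\delta>0$. This condition concerns only the physical problem.

### The layer

Choose $\gamma,\sigma_*>0$, $R_1>R$, and a smooth nondecreasing $\sigma(r)$ with $\sigma=0$ for $r\le R$ and $\sigma=\sigma_*$ for $r\ge R_1$. Our only requirement is

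$$r\sigma'(r)\le\kappa\,(\gamma+\sigma(r)),\qquad \kappa=\frac{c_-}{4c_+}.\tag{2}$$

Such profiles exist whenever $1+\sigma_*/\gamma<(R_1/R)^\kappa$.

Let $s$ be the Laplace variable. Put $j=r\sigma'$, $\Pi=xx^{\mathsf T}/r^2$ and $Q=I-\Pi$. The stretching and its Jacobian are

$$X=mx,\qquad J=mQ+n\Pi,\qquad m=1+\frac{\sigma}{s+\gamma},\qquad n=1+\frac{\sigma+j}{s+\gamma}.$$

The stretched stress is $\det J\;\mathsf C[\nabla u\,J^{-1}]J^{-1}$. Define smooth functions $e_k(x)$, vanishing on $B_R$, by $s\det J=s+\sum_{k=0}^de_k(s+\gamma)^{-k}$. In the time domain the stretched equation is the local system

$$
\begin{aligned}
&\partial_tu=v,\qquad \rho\,\partial_tv+\sum_{k=0}^de_k\phi_k=\operatorname{div}S+f,\\
&S=\mathsf C\nabla u+\Psi_1+\Psi_2+\Psi_3,\\
&(\partial_t+\gamma+\sigma)\Psi_1=j\,\mathsf C[\nabla u\,Q]Q,\\
&(\partial_t+\gamma+\sigma+j)\Psi_2=-j\,\mathsf C[\nabla u\,\Pi]\Pi,\\
&(\partial_t+\gamma)\Psi_3=(d-2)\sigma(\mathsf C\nabla u+\Psi_1+\Psi_2),\\
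&\phi_0=v,\qquad(\partial_t+\gamma)\phi_k=\phi_{k-1}\quad(1\le k\le d).
\end{aligned}\tag{3}
$$

The memory variables $\Psi_1,\Psi_2,\Psi_3,\phi_1,\dots,\phi_d$ live in $r>R$.

Throughout, $D$ is either $\mathbb R^d$ or a bounded open set containing $\overline{B_{R_1}}$. We pose (3) in $\Omega\cap D$ with $u=0$ on $\partial D$. Precisely, $u$ lies in $V_D$, the closure in $V$ of the functions with compact support in $D$. The state space consists of $u\in V_D$, with the $H^1$ norm, and of $v$ and the memory variables, in $L^2$. We show in §6 that (3) generates a strongly continuous semigroup $e^{t\mathcal A_D}$.

We say that $D$ has *size* $L$ if $B_L\subset D\subset B_{2L}$. This includes balls and cubes. The space $\mathbb R^d$ has size $\infty$.

### Results

**Theorem 1 (homogeneous media).** In a homogeneous medium, for every bounded $D$ there are $C_D,c_D>0$ with $\|e^{t\mathcal A_D}\|\le C_De^{-c_Dt}$ for all $t\ge0$.

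The next three theorems hold for every medium as above. The positive constants $L_0,c_1,c,C,\vartheta_0$ depend only on the medium, $\gamma$ and the profile. The set $D$ has size $L\ge L_0$, and

$$\eta_L=\begin{cases}0&\text{if the medium is nontrapping or }L=\infty,\\ e^{-c_1L}&\text{otherwise.}\end{cases}$$

**Theorem 2 (stability).** For all $t\ge0$,

$$\|e^{t\mathcal A_D}\|\le C(1+t)^3e^{\eta_Lt}.$$

If the medium is nontrapping and $L<\infty$, the semigroup decays exponentially.

**Theorem 3 (convergence).** Let $L<\infty$ and $f\in L^2(0,\infty;L^2(\Omega\cap B_R))$. Let $u$ and $u_D$ be the physical and PML solutions with zero initial data. With $1/0=\infty$, put

$$\mathcal E_D(f)^2=\int_0^{1/\eta_L}\!\!\int_{\Omega\cap B_R}\big(|\nabla(u-u_D)|^2+|\partial_t(u-u_D)|^2\big)\,dx\,dt .$$

(a) For $\operatorname{Re}s>\eta_L$ and $\nu=\min(1,|s|^2)$, the Laplace transforms satisfy

$$\|\hat u(s)-\hat u_D(s)\|_{s,B_R}\le CL^{-1}\nu^{-2}e^{-c\nu L}\|\hat f(s)\|.$$

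(b) If $f=\partial_t^kg$, where $k\ge4$ and $g\in H^k(\mathbb R;L^2(\Omega\cap B_R))$ vanishes for $t<0$, then $\mathcal E_D(f)\le C_kL^{1-k/2}\|g\|_{H^k}$.

(c) If $d=3$, then for every $f$ we have $\mathcal E_D(f)\le C\|f\|_{L^2}$, and $\mathcal E_D(f)\to0$ as $L\to\infty$.

Call closed subspaces $V_n\subset V_D$ *compatible* if, in the $H^1$ norm, $\operatorname{dist}(w,V_n)\to0$ for each $w\in V_D$ and

$$\sup_{w\in V_n,\ \|w\|_{H^1}=1}\operatorname{dist}(\tau w,V_n)\to0\tag{4}$$

for every smooth scalar $\tau$ that is constant outside a compact set. Condition (4) is the discrete commutator property [4]. It holds for Lagrange elements of fixed degree on shape-regular meshes with mesh size tending to zero.

**Theorem 4 (finite elements).** Let $L<\infty$ and $\eta_L<\vartheta\le\vartheta_0$. In (3), replace $\operatorname{div}S$ by $\operatorname{div}(S+\vartheta\partial_tS)$. Apply the Galerkin method for $u,v$ with compatible finite-dimensional spaces $V_n$, keeping the memory equations pointwise. For all sufficiently large $n$, the resulting system is exponentially stable.

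We do not treat half-spaces, waveguides or time discretization. For trapping media without viscosity, we do not exclude growth at the rate $e^{-c_1L}$.

## 3. The stretched form

To include viscosity, put $p=s(1+\vartheta s)^{-1/2}$ and

$$a(u,w)=\int_\Omega\det J\,\Big(\mathsf C[\nabla u\,J^{-1}]:(\nabla\bar w\,J^{-1})+p^2\rho\,u\cdot\bar w\Big).$$

Theorems 1–3 need only $\vartheta=0$, so that $p=s$. A *parameter* is a pair $(s,\vartheta)$ with $s\ne0$, $\operatorname{Re}s\ge0$, $0\le\vartheta\le1$ and $\vartheta|s|\le1$.

Let $P_D:V_D\to V_D'$ be the operator of $a$. For an antilinear functional $f$ put

$$\|f\|_*=|s|\sup_w\frac{|f(w)|}{\|w\|_s},$$

so that $\|f\|_*\le\|f\|$ for $f\in L^2$. Let $k_D$ be the norm of $P_D^{-1}$ from $\|\cdot\|_*$ to $\|\cdot\|_s$, with $k_D=\infty$ if $P_D$ is not invertible. For $D=\mathbb R^d$ we write $P_\infty$ and $k_\infty$.

### Elementary estimates

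Set $m_*=1+\sigma_*/(s+\gamma)$, $\mu=pm_*$ and $\nu=\min(1,|s|^2)$. Uniformly over parameters,

$$|p|\asymp|\mu|\asymp|s|,\qquad \operatorname{Re}p\ge c\vartheta|s|^2,\qquad \frac{\operatorname{Re}\mu}{|\mu|}\ge\frac{c\nu}{|s|}.\tag{5}$$

The first assertion is immediate. For the others, take $\operatorname{Im}s\ge0$. Then $\beta=\arg(1+\vartheta s)$ lies in $[0,\arg s]$, and $\arg p=\arg s-\beta/2$. If $\arg s\ge\pi/4$, then $\beta\ge c\vartheta|s|$. This gives the second assertion. The number $sm_*=s+\sigma_*s/(s+\gamma)$ lies in the closed first quadrant and has real part at least $\sigma_*|s|^2/|s+\gamma|^2$. Passing to $\mu$ rotates it clockwise by at most $\pi/4$, which gives the third.

In $r\ge R_1$ the form $a$ equals $m_*^{d-2}a_\mu$, where $a_\mu(u,w)=\int\mathsf C_0\nabla u:\nabla\bar w+\mu^2u\cdot\bar w$. By (5) and Plancherel's theorem,

$$\operatorname{Re}\frac{\bar\mu}{|\mu|}a_\mu(w,w)\ge\frac{c\nu}{|s|}\|w\|_s^2\qquad(w\in H^1(\mathbb R^d)).\tag{6}$$

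For $|s|\ge1$ we have $J^{\pm1}=I+O(|s|^{-1})$. Hence, even when $\vartheta|s|>1$,

$$\operatorname{Re}\frac{\bar p}{|p|}a(u,u)\ge\Big(c\frac{\operatorname{Re}p}{|p|}-\frac C{|s|}\Big)\|u\|_p^2 .\tag{7}$$

Since $|\arg p|\le|\arg s|$, there is $\Lambda$ such that $k_D\le C$ for all $D$ and all parameters with $\operatorname{Re}s\ge\Lambda$.

For real $s\ge0$, the map $X$ is a bi-Lipschitz diffeomorphism of $\Omega$ that fixes $\Omega\cap B_R$ pointwise. In particular, by (1), the form $a^{(0)}$ obtained at $s=0$ is Hermitian and

$$a^{(0)}(u,u)\ge c\|\nabla u\|^2.\tag{8}$$

Finally, put $K=mJ^{-1}=I-j(s+\gamma+\sigma+j)^{-1}\Pi$. Condition (2) gives $\|K-I\|\le\kappa$, and therefore

$$\big|\mathsf C_0[GK]:(\bar GK)-\mathsf C_0G:\bar G\big|\le c_+(2\kappa+\kappa^2)|G|^2\le\tfrac34c_-|G|^2.\tag{9}$$

### The multiplier

The next two lemmas adapt the argument of [11].

**Lemma 1.** For each parameter there is a smooth nonvanishing function $\tau$, constant for large $r$, such that $Tu=\bar\tau u$ satisfies

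$$\operatorname{Re}a(u,Tu)\ge c\|u\|_{H^1}^2-C\|u\|^2_{L^2(\Omega\cap B_{R_1+1})}\qquad(u\in V).\tag{10}$$

The constants depend on the parameter. Consequently every $P_D$ is Fredholm of index zero.

*Proof.* Choose a smooth real partition $\theta_1^2+\theta_2^2+\theta_3^2=1$, with supports in $\{r<R\}$, $\{R_0<r<R_1+1\}$ and $\{r>R_1\}$ respectively. Put $z_1=z_2=1$, $z_3=\bar\mu/|\mu|$ and

$$\tau=\frac{m^2}{\det J}\sum_iz_i\theta_i^2 .$$

This does not vanish, because $\operatorname{Re}z_i>0$. The product rule gives

$$a(u,Tu)=\sum_iz_i\int\Big(\mathsf C[\nabla(\theta_iu)K]:(\nabla(\theta_i\bar u)K)+p^2m^2\rho|\theta_iu|^2\Big)+O\big(\|u\|_{H^1}\|u\|_{L^2(\Omega\cap B_{R_1+1})}\big).$$

Apply (1) for $i=1$, (9) and Plancherel for $i=2$, and (6) for $i=3$. This proves (10). The operator $T$ is an automorphism of $V_D$, and by Rellich's theorem $T^*P_D$ is coercive plus compact. ∎

**Lemma 2.** Suppose $P_D$ is injective on a compact set of parameters, and $V_n\subset V_D$ are compatible. Then for large $n$, uniformly in $n$ and on that set,

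$$\sup_{w\in V_n}\frac{|a(u,w)|}{\|w\|_{H^1}}\ge c\|u\|_{H^1}\qquad(u\in V_n).$$

*Proof.* Otherwise there is a subsequence of unit vectors $u_n\in V_n$ for which the supremum tends to zero. By compactness and continuity we may keep the parameter fixed. Any weak limit of $u_n$ lies in $\ker P_D$, so $u_n\to0$ in $L^2(\Omega\cap B_{R_1+1})$. By (4), $a(u_n,Tu_n)\to0$. This contradicts (10). ∎

### Matching and truncation

**Lemma 3.** Let $f\in L^2(\Omega\cap B_R)$.

(a) If $P_\infty$ is invertible for all parameters with $\operatorname{Re}p>0$, then $P_\infty^{-1}f=\mathcal R(p)f$ in $\Omega\cap B_R$ for these parameters.

(b) There is $c_0>0$ such that, if $D$ has size $L\in[4R_1,\infty)$ and $k_D,k_\infty<\infty$, then

$$\|P_D^{-1}f-P_\infty^{-1}f\|_{s,B_R}\le CL^{-1}k_Dk_\infty e^{-4c_0\nu L}\|f\|.$$

*Proof.* (a) For real $s>0$, a change of variables gives $P_\infty^{-1}f=(\mathcal R(p)f)\circ X$. For fixed $\vartheta$, both sides of the claimed identity are holomorphic on $\{\operatorname{Re}s>0,\ \vartheta|s|<1\}$. The identity theorem and continuity prove (a).

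(b) Let $u=P_\infty^{-1}f$ and

$$\varphi=\exp\big(8c_0\nu\min\{(r-R_1)_+,\,L/2-R_1\}\big)-1.$$

Then $a_\mu(u,\varphi^2u)=0$. With $E=\|u\otimes\nabla\varphi\|$, the product rule yields

$$|a_\mu(\varphi u,\varphi u)|\le C(\|\varphi u\|_sE+E^2).$$

Using (6), $|s|/\nu\ge1$ and $|\nabla\varphi|\le8c_0\nu(1+\varphi)$, we get

$$\|\varphi u\|_s\le C\frac{|s|}{\nu}E\le Cc_0(\|\varphi u\|_s+\|u\|_s).$$

For small $c_0$ this gives $\|\varphi u\|_s\le\|u\|_s$. Since $\varphi$ is constant for $r>L/2$, it follows that $\|u\|_{s,\{r>L/2\}}\le Ce^{-4c_0\nu L}\|u\|_s$.

Take $\zeta\in C_c^\infty(B_L)$ equal to one on $B_{L/2}$, with $|\nabla\zeta|\le C/L$. Then $P_D(\zeta u)-f=m_*^{d-2}[\mathcal L,\zeta]u$. In weak form, this has $\|\cdot\|_*$ norm at most $CL^{-1}\|u\|_{s,\{r>L/2\}}$. Apply $P_D^{-1}$. ∎

## 4. The homogeneous medium

The medium is homogeneous throughout this section. We compare $X$ with the uniform dilation $m_*x$, which is dissipative by (6) for every tensor $\mathsf C_0$.

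**Lemma 4.** The operator $P_D$ is invertible for every $D$ and every parameter.

*Proof.* By Lemma 1 it suffices to prove injectivity.

For $\lambda\in[0,1]$ let $X_\lambda$ and $J_\lambda$ be the stretching and Jacobian of the profile $(1-\lambda)\sigma+\lambda\sigma_*$. This profile still satisfies (2). We have $X_\lambda=X$ for $r\ge R_1$, and $X_1=m_*x$.

The vector fields $\partial^\lambda=J_\lambda^{-1}\nabla$ commute, because $\partial_i^\lambda X_{\lambda,k}=\delta_{ik}$. By Piola's identity, the stretched homogeneous equation is

$$\big(p^2+A(-i\partial^\lambda)\big)w=0.\tag{11}$$

It is elliptic by (9), so its solutions are smooth.

Fix $R_1<R'<R_2$ with $\overline{B_{R_2}}\subset D$. Test the weak equation with $\overline{m_\lambda^2/\det J_\lambda}\,\chi^2w$, where $\chi$ is a cutoff, and use (9). This gives Caccioppoli's inequality, uniformly in $\lambda$:

$$\|\nabla w\|_{L^2(B_b)}\le\frac C{b'-b}\|w\|_{L^2(B_{b'})},\qquad R_1\le b<b'\le R_2.$$

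Each $(\partial^\lambda)^\alpha w$ also solves (11). Iterate the inequality over $|\alpha|$ shells of equal width, and then use interior regularity. We obtain

$$\|(\partial^\lambda)^\alpha w\|_{C^l(B_{R'})}\le C_l\,C^{|\alpha|}\,|\alpha|!\;\|w\|_{L^2(B_{R_2})},$$

with $C$ independent of $l$, $\lambda$ and $w$.

Put $Y=X_{\lambda'}-X_\lambda$. There is therefore a fixed $\epsilon_0>0$ such that, for $|\lambda'-\lambda|\le\epsilon_0$, the series

$$\mathcal Sw=\sum_\alpha\frac{Y^\alpha}{\alpha!}(\partial^\lambda)^\alpha w$$

converges in $C^\infty(B_{R'})$. It equals $w$ for $r\ge R_1$. Termwise differentiation gives

$$d(\mathcal Sw)=\sum_i\mathcal S(\partial_i^\lambda w)\,dX_{\lambda',i},$$

that is, $\partial_i^{\lambda'}\mathcal Sw=\mathcal S\partial_i^\lambda w$. Thus $\mathcal S$ maps $H_0^1(D)$ solutions of (11) at $\lambda$ to such solutions at $\lambda'$.

This map is injective. If $\mathcal Sw=0$, then $\mathcal S(\partial^\lambda)^\alpha w=0$ for all $\alpha$. For fixed $x\in B_{R'}$, the power series $\sum_\alpha z^\alpha(\partial^\lambda)^\alpha w(x)/\alpha!$ then vanishes to infinite order at $z=Y(x)$, which lies inside its polydisc of convergence. Hence $w(x)=0$.

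Finitely many steps now embed $\ker P_D$ into the kernel of $\mu^2+\mathcal L$ on $H^1_0(D)$. That kernel is zero by (6). ∎

The transition region $R<r<R_1$ may amplify some waves. The next lemma shows that, at high frequency, a bounded conjugation removes this amplification.

**Lemma 5.** For each $D$ there are $s_0,C$ such that $k_D\le C$ for all parameters with $|s|\ge s_0$. The constants are uniform over $D\supset B_{R_1+1}$.

*Proof.* By (7) and complex conjugation, we may assume $0\le\operatorname{Re}s\le\Lambda$ and $\operatorname{Im}s=1/h$ with $h>0$ small.

Let $H_h^1$ be $H_0^1(D)$ with norm $(\|u\|^2+\|h\nabla u\|^2)^{1/2}$, and let $H_h^{-1}$ be its dual. We use the left semiclassical quantization $\operatorname{Op}$ and its standard composition and boundedness theorems [19, Chapters 4 and 9]. Fix $\psi\in C_c^\infty(D)$ equal to one near $\overline{B_{R_1}}$. All constants below depend on $D$ only through $\psi$.

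Write $X=m_*(x-\epsilon G)$, where

$$G=(\sigma_*-\sigma)x,\qquad \epsilon=(s+\gamma+\sigma_*)^{-1}=-ih+O(h^2).$$

The field $G$ is supported in $\overline{B_{R_1}}$, and $m_*J^{-1}\nabla=\nabla+\epsilon[\nabla,G\cdot\nabla]+O(\epsilon^2)\nabla$. Put $H=h^2(\mu^2+\mathcal L)$ and $Z=\operatorname{Op}(G\cdot\xi)=-ihG\cdot\nabla$. Then, as operators $H_h^1\to H_h^{-1}$,

$$\widetilde H:=h^2m_*^2(\det J)^{-1}P_D=H+[H,Z]+O(h^2).$$

By (6), $H$ is invertible and $\|H^{-1}\|\le C/h$.

Since $h\mu$ is bounded, we can choose $\chi\in C_c^\infty(\mathbb R^d)$ such that $c_-|\xi|^2\ge1+2|h\mu|^2$ on the support of $1-\chi$. Define

$$g(x,\xi)=\chi(\xi)\,G(x)\cdot\xi,\qquad W=I+\operatorname{Op}(e^{-g}-1)\psi .$$

The operator $W-I$ is smoothing, and its kernel has compact support in $D\times D$. Replacing $g$ by $-g$ gives an inverse up to $O(h)$. So $W$ and $W^{-1}$ are uniformly bounded on $H_h^{\pm1}$.

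Because $g$ is scalar and $A$ does not depend on $x$, the composition formula gives

$$\widetilde HW-WH=[H,W]+[H,Z]W+O(h^2)=h\operatorname{Op}(b)\psi+O(h^2),$$

where

$$b=-ie^{-g}\sum_k\partial_{\xi_k}A\;\partial_{x_k}(G\cdot\xi-g).$$

This symbol has order two and contains the factor $1-\chi$. Hence $b'=b\,(A(\xi)+h^2\mu^2)^{-1}$ is a symbol of order zero, uniformly in the parameter.

On $\mathbb R^d$ the operator $H$ is a Fourier multiplier, so

$$\operatorname{Op}(b)\psi=\operatorname{Op}(b')H\psi=\operatorname{Op}(b')\psi H+O(h).$$

Therefore

$$\widetilde HW=\big(W+h\operatorname{Op}(b')\psi+O(h^2)H^{-1}\big)H=(W+O(h))H,$$

where the last $O(h)$ is in the operator norm on $H_h^{-1}$. It follows that $\|\widetilde H^{-1}\|\le C/h$. Since $\|u\|_s\asymp h^{-1}\|u\|_{H_h^1}$ and $\|f\|_*\asymp\|f\|_{H_h^{-1}}$, this says $k_D\le C$. ∎

**Corollary 6.** For each $\delta>0$ there are $L_0,C$ such that $k_D\le C$ whenever $|s|\ge\delta$ and $D$ has size $L\in[L_0,\infty]$.

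*Proof.* Lemma 5 covers large $|s|$. The remaining parameters form a compact set. For any domains $D_n$ whose sizes tend to infinity, the spaces $V_{D_n}\subset V$ are compatible, since multiplication preserves them. Apply Lemmas 2 and 4. ∎

By Lemma 3(a), the homogeneous medium is therefore nontrapping.

## 5. Scatterers

We return to a general medium.

**Lemma 7.** There are $\delta\in(0,1]$, $L_0$ and $C$ such that $k_D\le C|s|^{-2}$ whenever $|s|\le\delta$ and $D$ has size $L\in[L_0,\infty]$.

*Proof.* Put $b=m_*^{2-d}a$, and let $q$ be its value at $s=0$. Since $b$ coincides with $a_\mu$ in $r\ge R_1$,

$$b(u,w)=q(u,w)+\mu^2\int\rho_0\,u\cdot\bar w+O\big(|s|\,\|u\|_{s,B_{R_1}}\|w\|_{s,B_{R_1}}\big).\tag{12}$$

Here $\rho_0$ is the value of $\rho\det J/m_*^d$ at $s=0$, which is bounded above and below by positive constants. Multiply by $\bar\mu/|\mu|$ and use (5) and (8). For $|s|\le1$ this gives

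$$\|u\|_s^2\le C|s|^{-1}|b(u,u)|+C\|u\|^2_{s,B_{R_1}}.\tag{13}$$

By Lemma 1 we need only an a priori estimate. If it fails, there are parameters with $s_n\to0$, domains $D_n$ with sizes tending to infinity, and $u_n\in V_{D_n}$ such that

$$\|u_n\|_{s_n}=1,\qquad |b(u_n,w)|\le o(|s_n|)\|w\|_{s_n}\quad(w\in V_{D_n}).$$

We show that $\|u_n\|_{s_n,B_{R_1}}\to0$, which contradicts (13). By (12),

$$q(u_n,w)\to0\tag{14}$$

uniformly over bounded sets of $w\in V$ supported in a fixed ball.

Let $\ell_n$ be the mean of $u_n$ on $\Omega\cap B_{R_1}$ if $\Gamma=\emptyset$, and let $\ell_n=0$ otherwise. By Poincaré's inequality, $y_n=u_n-\ell_n$ is bounded in $H^1(\Omega\cap B)$ for each ball $B$. Pass to a subsequence with $y_n\to y$ weakly in $H^1$ and strongly in $L^2$ on each such set, and with $\nabla u_n\rightharpoonup\nabla y$ in $L^2(\Omega)$.

By (14) and density, $q(y,w)=0$ for all $w\in V$. Taking $w=u_n$ gives $q(y,y)=0$. Inequality (8) extends to the $L^2$ closure of $\nabla V$, which contains $\nabla y$. So $y$ is constant, and its mean or its trace on $\Gamma$ forces $y=0$.

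Let $\chi$ be a compactly supported cutoff equal to one on $B_{R_1}$. Then $\chi y_n\in V$, and by (14),

$$c\|\nabla(\chi y_n)\|^2\le q(\chi y_n,\chi y_n)=q(u_n,\chi^2y_n)+o(1)\to0.$$

Moreover, $|s_n\ell_n|\,|\Omega\cap B|^{1/2}\le1+o(1)$ for every ball $B$, so $s_n\ell_n\to0$. Thus $\|u_n\|_{s_n,B_{R_1}}\to0$. ∎

Fix this $\delta$, and put $c_1=c_0\delta^2$.

**Lemma 8.** After enlarging $L_0$, the following holds for $D$ of size $L\in[L_0,\infty]$. If $|s|\ge\delta$, $\operatorname{Re}p>0$ and $M(p)\le e^{2c_1L}$, then $k_D\le C(1+M(p))$.

*Proof.* Choose $\chi_0,\chi_1,\chi_2\in C_c^\infty(B_R)$, with $\chi_0=1$ near $\overline{B_{R_0}}$ and $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$.

First let $F\in V'$ be supported in $\operatorname{supp}\chi_1$. The energy estimate for $y=\mathcal R(p+1)F$ gives $\|y\|_s\le C\|F\|_*$. Also

$$\mathcal R(p)F=\chi_2y+\mathcal R(p)\big((2p+1)\rho\chi_2y-[\mathcal L,\chi_2]y\big).$$

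The last argument lies in $L^2(\Omega\cap B_R)$ and has norm at most $C\|y\|_s$. So

$$\|\mathcal R(p)F\|_{s,B_R}\le C(1+M(p))\|F\|_*.\tag{15}$$

Now let $P_Du=f$. A superscript $0$ will denote the homogeneous medium. The function $w=(1-\chi_0)u\in H_0^1(D)$ solves

$$P_D^0w=(1-\chi_0)f+g,\qquad g=-[\mathcal L,\chi_0]u\in L^2(B_R).$$

Put $w_1=\mathcal R^0(p)g$. Corollary 6 and Lemma 3 give

$$\|w\|_s\le C(\|f\|_*+\|g\|),\qquad \|w-w_1\|_{s,B_R}\le C\big(\|f\|_*+e^{-4c_1L}\|g\|\big).$$

The function $U=\chi_1u+(1-\chi_1)w_1\in V$ solves the physical equation with right side $\chi_1f+[\mathcal L,\chi_1](w-w_1)$. It equals $u$ near $\operatorname{supp}\chi_0$. By (15),

$$\|g\|+\|\chi_0u\|_s\le C\|U\|_{s,B_R}\le C(1+M(p))\big(\|f\|_*+e^{-4c_1L}\|g\|\big).$$

For large $L$ the last term can be absorbed. Hence $\|u\|_s\le C(1+M(p))\|f\|_*$, and Lemma 1 gives invertibility. ∎

Lemmas 7 and 8 with $L=\infty$ verify the hypothesis of Lemma 3(a). So the infinite layer is exact for every medium.

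Take $\vartheta=0$ and $\operatorname{Re}s>\eta_L$, with $L_0$ large. For $|s|\ge\delta$ we have $M(s)\le Ce^{c_1L}$, so Lemma 8 applies. Thus

$$k_D,\ k_\infty\le\begin{cases}C|s|^{-2},&|s|\le\delta,\\ C(1+M(s)),&|s|\ge\delta.\end{cases}\tag{16}$$

## 6. Proofs of the theorems

### The semigroup and its resolvent

Given $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, define $\mathcal B\Psi\in V_D$ by

$$\int\mathsf C\nabla(\mathcal B\Psi):\nabla\bar w+\rho\,\mathcal B\Psi\cdot\bar w=\int(\Psi_1+\Psi_2+\Psi_3):\nabla\bar w\qquad(w\in V_D).$$

Replace $u$ by $y=u+\mathcal B\Psi$. The time derivatives of the memory variables are bounded linear functions of the state. So (3) becomes a bounded perturbation of the skew-adjoint system

$$\partial_ty=v,\qquad\rho\,\partial_tv=\operatorname{div}\mathsf C\nabla y-\rho y,$$

with constant memory variables. Hence $\mathcal A_D$ generates a semigroup, and

$$\|e^{t\mathcal A_D}\|\le Ce^{\Lambda_0t}\tag{17}$$

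with constants independent of $D$.

Let $\operatorname{Re}s\ge0$ and $s\neq0$, and consider $(s-\mathcal A_D)U=F$. Put $\tilde u=v/s$, so that $u=\tilde u+F_u/s$. Eliminating the memory variables gives $P_D\tilde u=\ell$, where

$$|\ell(w)|\le C\|F\|\big(\|w\|+|s|^{-1}\|\nabla w\|\big).$$

Thus $\|\ell\|_*\le C\|F\|$. If $k_D<\infty$, then $s$ lies in the resolvent set and

$$\|(s-\mathcal A_D)^{-1}\|\le C(1+|s|^{-1})(1+k_D).\tag{18}$$

For $s=0$ we have $v=-F_u$, and elimination leaves the form $a^{(0)}$. By (8) and Poincaré's inequality, $0$ is in the resolvent set when $D$ is bounded.

We use the Gearhart–Prüss theorem [17]: a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $\operatorname{Re}s>0$.

### Proof of Theorem 1

By Lemma 4 and the preceding discussion, the resolvent set contains the closed right half-plane. By Lemma 5 and (18), the resolvent is bounded there. Apply Gearhart–Prüss. ∎

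### Proof of Theorem 2

Let $0<\eta\le1$ with $\eta\ge\eta_L$. By (16), (18) and $M(s)\le C/\operatorname{Re}s$, the resolvent is bounded by $C\eta^{-3}$ on $\operatorname{Re}s>\eta$. With $\Lambda_1=\Lambda_0+1$,

$$(s-\mathcal A_D)^{-1}U=\big(I+\Lambda_1(s-\mathcal A_D)^{-1}\big)(s+\Lambda_1-\mathcal A_D)^{-1}U.$$

By (17), the last factor lies in the Hardy space of $\operatorname{Re}s>0$, with norm at most $C\|U\|$. The Paley–Wiener theorem gives

$$\int_0^\infty e^{-2\eta t}\|e^{t\mathcal A_D}U\|^2dt\le C\eta^{-6}\|U\|^2.$$

For $t\ge1$, (17) also gives $\|e^{t\mathcal A_D}U\|^2\le C\int_{t-1}^t\|e^{t'\mathcal A_D}U\|^2dt'$. Hence $\|e^{t\mathcal A_D}\|\le C\eta^{-3}e^{\eta t}$. Choose $\eta=\max(\eta_L,1/t)$. For $t\le1$ use (17).

If the medium is nontrapping, (16) and (18) bound the resolvent on $\operatorname{Re}s>0$ away from zero. For bounded $D$ it is also bounded near zero. Apply Gearhart–Prüss. ∎

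### Proof of Theorem 3

**(a)** We have $\hat u=\mathcal R(s)\hat f$ and $\hat u_D=P_D^{-1}\hat f$. By (16), $k_Dk_\infty\le C\nu^{-2}$ for $|s|\le\delta$. For $|s|\ge\delta$ we have $k_Dk_\infty\le Ce^{2c_1L}\le Ce^{2c_0\nu L}$. Lemma 3 gives (a), with $c=2c_0$.

**(b)** Insert $\hat f=s^k\hat g$ in (a), and use

$$|s|^kL^{-1}\nu^{-2}e^{-c\nu L}\le C_kL^{1-k/2}(1+|s|)^k.$$

Apply Plancherel's theorem on $\operatorname{Re}s=\eta$ and let $\eta\downarrow\eta_L$. The weight $e^{-\eta_Lt}$ is at least $e^{-1}$ on $(0,1/\eta_L)$, which proves (b).

**(c)** It suffices to show that, for small $|s|$ and uniformly in $L\in[L_0,\infty]$,

$$\|P_D^{-1}f\|_{H^1(\Omega\cap B_R)}\le C\|f\|\qquad(f\in L^2(\Omega\cap B_R)).\tag{19}$$

Indeed, (19), (a) and Plancherel then give the uniform bound in (c). Convergence follows from (b), because fourth derivatives of test functions are dense in $L^2(0,\infty)$.

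Put $\ell=\min(L,|s|^{-1})$. We may assume $\ell\ge4R_1$. Write $\|F\|_{s}'=\sup_w|F(w)|/\|w\|_s$. We claim that

$$\|P_D^{-1}F\|_s\le C\ell\,\|F\|_s'.\tag{20}$$

For any fixed $\epsilon>0$ and $|s|L\ge\epsilon$, this is Lemma 7. For $|s|L<\epsilon$, the Sobolev inequality $\|u\|_{L^6(\Omega)}\le C\|\nabla u\|$ and $D\subset B_{2L}$ give $|s|\|u\|\le C\epsilon\|\nabla u\|$. For small $\epsilon$, the form $a$ is then uniformly coercive by (8). This proves (20).

Let $f$ be an antilinear functional of norm at most one on $H^1(\Omega\cap B_R)$. Solve $a^{(0)}(y,\cdot)=f$ in the completion of $V$ under $\|\nabla\cdot\|$. Then $\|\nabla y\|+\|y\|_{L^6}\le C$, and $\mathcal Ly=0$ for $r>R_1$.

The fundamental solution of $\mathcal L$ is homogeneous of degree $-1$ and smooth away from zero. Cut $y$ off near $\overline{B_{R_1}}$ and represent the result by convolution with it. This gives $|y|\le C/r$ and $|\nabla y|\le C/r^2$ for $r\ge2R_1$.

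Let $\zeta\in C_c^\infty(B_\ell)$ equal one on $B_{\ell/2}$, with $|\nabla\zeta|\le C/\ell$. Put $w_f=\zeta y\in V_D$ and $F_f=f-P_Dw_f$. Then

$$\|\nabla(y-w_f)\|\le C\ell^{-1/2},\qquad\|w_f\|\le C\ell^{1/2}.$$

The stiffness coefficients of $a$ and $a^{(0)}$ differ by $O(|s|)$. Hence $\|w_f\|_s\le C$ and $\|F_f\|_s'\le C\ell^{-1/2}$. By (20), the function $z=P_D^{-1}f-w_f=P_D^{-1}F_f$ satisfies $\|z\|_s\le C\ell^{1/2}$.

Let $g$ be another functional of the same kind. The symmetry $a(u,\bar w)=a(w,\bar u)$ gives

$$g(\bar z)=F_g(\bar z)+a(z,\bar w_g)=F_g(\bar z)+F_f(\bar w_g)=O(1).$$

Taking the supremum over $g$ proves (19). ∎

### Proof of Theorem 4

The semidiscrete system has a bounded generator. It therefore suffices to exclude spectrum in $\operatorname{Re}s\ge0$. Eliminating $v$ and the memory variables leaves the form $(1+\vartheta s)a$ on $V_n$. We must show that $a$ is nondegenerate on $V_n$ for all such $s$.

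*Small $|s|$.* Since $D$ is fixed and bounded, (8) and continuity make $a$ coercive on $V_D$ for $|s|\le\epsilon$, for some $\epsilon>0$.

*The range $|s|\ge1/\vartheta$.* Here $|\arg(1+\vartheta s)|\ge\frac12|\arg s|$, so $|\arg p|\le3\pi/8$. If $\vartheta_0$ is small, (7) gives coercivity on every subspace.

*The range $\epsilon\le|s|\le1/\vartheta$.* These parameters form a compact set. For $|s|\le\delta$, the operator $P_D$ is invertible by Lemma 7. For $|s|\ge\delta$, (5) gives $\operatorname{Re}p\ge c\vartheta\delta^2>0$. Thus $M(p)\le C$ in the nontrapping case, and $M(p)\le C/\vartheta\le Ce^{c_1L}$ otherwise. Lemma 8 shows that $P_D$ is invertible. By Lemma 2, $a$ is nondegenerate on $V_n$ throughout this range for all large $n$. ∎

## References

1. E. Bécache, S. Fauqueux, P. Joly, Stability of perfectly matched layers, group velocities and anisotropic waves, *J. Comput. Phys.* 188 (2003).
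2. E. Bécache, M. Kachanovska, Stability and convergence analysis of time-domain perfectly matched layers for the wave equation in waveguides, *SIAM J. Numer. Anal.* 59 (2021).
3. J.-P. Bérenger, A perfectly matched layer for the absorption of electromagnetic waves, *J. Comput. Phys.* 114 (1994).
4. S. Bertoluzza, The discrete commutator property of approximation spaces, *C. R. Acad. Sci. Paris Sér. I* 329 (1999).
5. Z. Chen, X. Wu, Long-time stability and convergence of the uniaxial perfectly matched layer method for time-domain acoustic scattering problems, *SIAM J. Numer. Anal.* 50 (2012).
6. E. Demaldent, S. Imperiale, Perfectly matched transmission problem with absorbing layers: application to anisotropic acoustics in convex polygonal domains, *Int. J. Numer. Methods Eng.* 96 (2013).
7. J. Diaz, P. Joly, A time domain analysis of PML models in acoustics, *Comput. Methods Appl. Mech. Eng.* 195 (2006).
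8. K. Duru, G. Kreiss, A well-posed and discretely stable perfectly matched layer for elastic wave equations in second order formulation, *Commun. Comput. Phys.* 11 (2012).
9. K. Duru, G. Kreiss, The perfectly matched layer (PML) for hyperbolic wave propagation problems: a review, arXiv:2201.03733.
10. J. Galkowski, D. Lafontaine, E. A. Spence, Perfectly-matched-layer truncation is exponentially accurate at high frequency, arXiv:2105.07737.
11. M. Halla, Analysis of radial complex scaling methods: scalar resonance problems, arXiv:2007.09636.
12. M. Halla, Radial complex scaling for anisotropic scalar resonance problems, *SIAM J. Numer. Anal.* 60 (2022).
13. M. Halla, M. Kachanovska, M. Wess, Radial perfectly matched layers and infinite elements for the anisotropic wave equation, *SIAM J. Math. Anal.* 57 (2025), 3171–3216.
14. B. Helffer, J. Sjöstrand, Résonances en limite semi-classique, *Mém. Soc. Math. France* 24–25 (1986).
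15. M. Kuzuoglu, R. Mittra, Frequency dependence of the constitutive parameters of causal perfectly matched anisotropic absorbers, *IEEE Microw. Guided Wave Lett.* 6 (1996).
16. K. C. Meza-Fajardo, A. S. Papageorgiou, A nonconvolutional, split-field, perfectly matched layer for wave propagation in isotropic and anisotropic elastic media: stability analysis, *Bull. Seismol. Soc. Am.* 98 (2008).
17. J. Prüss, On the spectrum of $C_0$-semigroups, *Trans. Amer. Math. Soc.* 284 (1984).
18. J. Sjöstrand, M. Zworski, Complex scaling and the distribution of scattering poles, *J. Amer. Math. Soc.* 4 (1991).
19. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
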